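\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\II}{\mathit{II}_M}
\newcommand{\sxi}{{\star\xi}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Index estimates from the Cauchy--Riemann equations]{Index estimates for constant mean curvature surfaces from the Cauchy--Riemann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

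\begin{document}

\begin{abstract}
We give a short proof of the Aiex--Hong eigenvalue and index estimates for closed and free boundary CMC surfaces in $3$-manifolds. It uses the Cauchy--Riemann equations and Stokes' theorem, and needs neither the Weitzenb\"ock formula nor the intrinsic curvature of the surface.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of constant mean curvature (CMC) are the stationary points of area when the enclosed volume is held fixed. If the surface has a boundary that may slide along the boundary of the ambient manifold, one speaks of a free boundary CMC surface. In both cases the index counts the independent volume preserving deformations that lower the area to second order, and one expects it to grow with the topology.

In \cite{Ros} Ros obtained bounds of this kind for minimal surfaces in flat $3$-manifolds, by testing the second variation on the Euclidean coordinates of harmonic vector fields. Savo \cite{Savo} and Ambrozio--Carlotto--Sharp \cite{ACS1} extended the method to curved ambient spaces. Free boundary versions are due to Sargent \cite{Sargent} and Ambrozio--Carlotto--Sharp \cite{ACS2}. By a different method, Caniato \cite{Caniato} has recently shown that the genus of a closed orientable two-sided minimal surface in positive Ricci curvature is at most eight times its index.

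For CMC surfaces, Torralbo--Urbano \cite{TU} used a harmonic field $\xi$ and its rotation $\sxi$ to study stability, and Cavalcante--de Oliveira \cite{CO1,CO2} bounded the index in $\R^3$ and $S^3$. In \cite{AH} Aiex--Hong treated a surface $\Sigma$ in an arbitrary $3$-manifold $M\subset\R^d$. Their hypotheses involve the quantity
\begin{equation}\label{W}
\W(\xi)=\int_\Sigma\Big(\sum_{j=1}^2\big(|\II(e_j,\xi)|^2+|\II(e_j,\sxi)|^2\big)-(R_M+H_\Sigma^2)|\xi|^2\Big),
\end{equation}
and their conclusions concern the volume constrained Jacobi operator $\tilde L_\Sigma$. The notation is recalled in Section 2. The purpose of this paper is to give a simpler proof of their main theorem:

\begin{maintheorem}{\ref{closed}}
Let $\Sigma$ be a closed two-sided CMC surface immersed in a Riemannian $3$-manifold $M$, which is isometrically embedded in $\R^d$. Let $\eta\in\R$, and let $\mathbb V$ be a $q$-dimensional space of harmonic vector fields with
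\[\W(\xi)<2\eta\int_\Sigma|\xi|^2\qquad\text{for all }\xi\in\mathbb V\setminus\{0\}.\]
Then at least $q/(2d)$ eigenvalues of $\tilde L_\Sigma$ lie strictly below $\eta$.
\end{maintheorem}

The same argument proves their free boundary theorem:

\begin{maintheorem}{\ref{boundary}}
Let $\Sigma$ be a compact two-sided free boundary CMC surface immersed in a Riemannian $3$-manifold $M$ with boundary, which is isometrically embedded in $\R^d$. Let $\eta\in\R$, and let $\mathbb V$ be a $q$-dimensional space of harmonic vector fields tangent to $\partial\Sigma$ with
\[\W(\xi)-2\int_{\partial\Sigma}H_{\partial M}|\xi|^2<2\eta\int_\Sigma|\xi|^2\qquad\text{for all }\xi\in\mathbb V\setminus\{0\}.\]
Then at least $(q-d)/(2d)$ eigenvalues of $\tilde L_\Sigma$ lie strictly below $\eta$.
\end{maintheorem}

The work in these theorems lies in finding the energy of the test functions. In \cite{AH}, and in the extension to capillary surfaces by Hong--Saturnino \cite{HS}, one starts from the whole derivative of $\xi$. Its tangential part is integrated by the Weitzenb\"ock formula. This brings in the Gauss curvature of $\Sigma$ and the normal derivative of $|\xi|^2$ at the boundary, and each must then be eliminated. The outcome still contains the second fundamental form of $\Sigma$, which is removed by repeating the computation for $\sxi$ and adding.

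We observe that the tangential part need not appear at all. Up to a boundary term, the energy of a complex function on a surface is determined by its $\bar\partial$-derivative. For the function
\[Z=\xi+i\,\sxi:\Sigma\to\C^d,\]
harmonicity of $\xi$ says precisely that $\bar\partial Z$ is normal to $\Sigma$. So $\bar\partial Z$ is given by the second fundamental form and contains no derivative of $\xi$.

The test functions, their admissibility, the value of the second variation and the final dimension count all come from \cite{Ros,TU,ACS1,AH}. We prove what we use of them. It is classical that energy and $\bar\partial$-energy differ by an exact term (see Lichnerowicz \cite{Lich}), and this device is familiar in second variation arguments from Micallef \cite{Micallef} and Micallef--Moore \cite{MM}. Our contribution is to apply it to $Z$. On a closed surface the resulting identity is visibly conformally invariant, and as a by-product we get $\Index(\Sigma)\ge g/3-1$ for closed CMC surfaces of genus $g$ in hyperbolic space.

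Section 2 fixes notation, Section 3 contains the whole proof, and Section 4 gives the conformal application.

\section{Preliminaries}

Let $M\subset\R^d$ have second fundamental form $\II$ and scalar curvature $R_M$. Let $\Sigma$ be a compact surface immersed in $M$, with unit normal $N$, scalar second fundamental form $A$ and mean curvature $H_\Sigma=\operatorname{tr}A$. We take $\Sigma$ oriented, as is implicit in the use of the Hodge star in \cite{AH}, and connected whenever we speak of its genus. We write $e_1,e_2$ for a positive local orthonormal frame. The Hodge star is the parallel rotation ${\star e_1}=e_2$, ${\star e_2}=-e_1$.

Tangent fields of $\Sigma$ are regarded as $\R^d$-valued functions. The Euclidean derivative $D$ and the connection $\nabla$ of $\Sigma$ are related by
\begin{equation}\label{gauss}
D_XY=\nabla_XY+B(X,Y),\qquad B(X,Y)=A(X,Y)N+\II(X,Y),
\end{equation}
and the two summands of $B$ are orthogonal.

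If $\Sigma$ is closed, all boundary terms below are zero. Otherwise $\partial\Sigma\subset\partial M$, and the free boundary condition says that the inward unit normal $\nu$ of $\partial M$ is also the inward conormal of $\partial\Sigma$. Thus $\nu={\star T}$, where $T$ is the positive unit tangent of $\partial\Sigma$. The second fundamental form of $\partial M$ is $h(X,Y)=-\langle D_X\nu,Y\rangle$, and along $\partial\Sigma$ its trace is $H_{\partial M}=h(T,T)+h(N,N)$.

A tangent field $\xi$ is \emph{harmonic} if $\dv\xi=\dv\sxi=0$. By Hodge theory, these fields form a space of dimension $2g$ on a closed surface of genus $g$. If there are $r\ge1$ boundary components, those tangent to $\partial\Sigma$ form a space of dimension $2g+r-1$ (see \cite{ACS2,Sargent}). The two main theorems do not use these dimensions.

The second variation of area of a CMC surface is
\[Q(u)=\int_\Sigma\big(|du|^2-P|u|^2\big)-\int_{\partial\Sigma}h(N,N)|u|^2,\qquad P=|A|^2+\Ric_M(N,N).\]
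A function $u$ is \emph{admissible} if $\int_\Sigma u=0$. On admissible functions $Q$ is represented by $-\tilde L_\Sigma$, where $\tilde L_\Sigma u$ is $\Delta u+Pu$ minus its mean value and the boundary condition is $\partial_\nu u+h(N,N)u=0$; see \cite{BB}. Eigenvalues are defined by $\tilde L_\Sigma\phi+\lambda\phi=0$ and counted with multiplicity. The number of negative ones is $\Index(\Sigma)$.

Given $\eta$, let $k$ be the number of eigenvalues strictly below $\eta$, and let $\phi_1,\dots,\phi_k$ be corresponding orthonormal eigenfunctions. The variational characterization of eigenvalues states that, for smooth $u$,
\begin{equation}\label{minmax}
\int_\Sigma u=\int_\Sigma u\phi_1=\dots=\int_\Sigma u\phi_k=0
\quad\Longrightarrow\quad Q(u)\ge\eta\int_\Sigma|u|^2.
\end{equation}
We allow $u$ to take values in $\C^d=\R^{2d}$, with its Euclidean norm. Then $Q(u)$ is the sum of $Q$ over the $2d$ real components, so \eqref{minmax} still holds.

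\section{Main results}

In this section $\xi$ is a harmonic field, tangent to $\partial\Sigma$ if there is a boundary, and
\[Z=\xi+i\,\sxi,\qquad E=e_1+ie_2.\]
We extend derivatives and second fundamental forms complex linearly in each argument. Thus $\dv Z=0$ and $|Z|^2=2|\xi|^2$. Rotating the frame multiplies $E$ by a unit complex number, so $|D_EZ|$ and $|B(E,E)|$ do not depend on the frame.

We begin with admissibility.

\begin{lemma}\label{admissible}
We have $\int_\Sigma\xi=0$. If $\Sigma$ is closed, then $\int_\Sigma Z=0$.
\end{lemma}

\begin{proof}
Let $x_m$ be a coordinate function of $\R^d$. The $m$-th component of $\xi$ is $dx_m(\xi)=\dv(x_m\xi)$, and $x_m\xi$ has no flux through $\partial\Sigma$. If $\Sigma$ is closed, this applies to $\sxi$ too.
\end{proof}

The next proposition is the only computation we need.

\begin{proposition}\label{energy}
The function $Z$ satisfies
\begin{align}
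\int_\Sigma|dZ|^2&=\int_\Sigma|B(E,E)|^2|\xi|^2-2\int_{\partial\Sigma}h(T,T)|\xi|^2,\label{dirichlet}\\
Q(Z)&=\W(\xi)-2\int_{\partial\Sigma}H_{\partial M}|\xi|^2.\label{QZ}
\end{align}
\end{proposition}

\begin{proof}
For every tangent vector $v$, the vector $v+i\,{\star v}$ is a complex multiple of $E$. Since $\star$ is parallel, we can therefore write $\nabla_{e_j}Z=c_jE$. Then $\dv Z=c_1+ic_2$, and we obtain the Cauchy--Riemann equation
\[\nabla_EZ=(c_1+ic_2)E=(\dv Z)E=0.\]
At a given point choose the frame so that $\xi=|\xi|e_1$, and hence $Z=|\xi|E$. By \eqref{gauss},
\begin{equation}\label{CR}
D_EZ=B(E,Z)=|\xi|\,B(E,E).
\end{equation}

Let $\theta$ be the $1$-form $\theta(X)=\langle\xi,D_X\sxi\rangle$, so that
\[d\theta(e_1,e_2)=\langle D_{e_1}\xi,D_{e_2}\sxi\rangle-\langle D_{e_2}\xi,D_{e_1}\sxi\rangle.\]
Taking the squared norm of $D_EZ=(D_{e_1}\xi-D_{e_2}\sxi)+i(D_{e_2}\xi+D_{e_1}\sxi)$ gives
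\begin{equation}\label{square}
|dZ|^2=|D_EZ|^2+2\,d\theta(e_1,e_2).
\end{equation}
Along $\partial\Sigma$ we have $\xi=aT$ and $\sxi=a\nu$ for some function $a$, so $\theta(T)=a^2\langle T,D_T\nu\rangle=-h(T,T)|\xi|^2$. Now \eqref{dirichlet} follows from \eqref{CR}, \eqref{square} and Stokes' theorem.

The rest is pointwise algebra. For a symmetric form $b$ with values in a Euclidean space, and $b_{jl}=b(e_j,e_l)$,
\[|b(E,E)|^2=|b_{11}-b_{22}|^2+4|b_{12}|^2=\sum_{j,l}|b_{jl}|^2-2\big[\langle b_{11},b_{22}\rangle-|b_{12}|^2\big].\]
For $b=A$ the bracket is $\frac12(H_\Sigma^2-|A|^2)$. For $b=\II$ it is, by the Gauss equation of $M\subset\R^d$, the sectional curvature of $M$ on $T\Sigma$, which equals $\frac12R_M-\Ric_M(N,N)$. Adding the two cases,
\[|B(E,E)|^2-2P=\sum_{j,l}|\II(e_j,e_l)|^2-R_M-H_\Sigma^2.\]
As $\xi=|\xi|e_1$ and $\sxi=|\xi|e_2$, the right side times $|\xi|^2$ is the integrand of \eqref{W}. Inserting \eqref{dirichlet} and $|Z|^2=2|\xi|^2$ in the definition of $Q$ therefore gives \eqref{QZ}.
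\end{proof}

The theorem for closed surfaces follows by counting dimensions.

\begin{theorem}[Aiex--Hong]\label{closed}
Let $\Sigma$ be a closed two-sided CMC surface immersed in a Riemannian $3$-manifold $M$, which is isometrically embedded in $\R^d$. Let $\eta\in\R$, and let $\mathbb V$ be a $q$-dimensional space of harmonic vector fields with
\[\W(\xi)<2\eta\int_\Sigma|\xi|^2\qquad\text{for all }\xi\in\mathbb V\setminus\{0\}.\]
Then at least $q/(2d)$ eigenvalues of $\tilde L_\Sigma$ lie strictly below $\eta$.
\end{theorem}

\begin{proof}
Define a real linear map $F:\mathbb V\to(\C^d)^k$ by
\[F(\xi)=\Big(\int_\Sigma Z\phi_1,\dots,\int_\Sigma Z\phi_k\Big).\]
If $F(\xi)=0$, then Lemma \ref{admissible}, \eqref{minmax} and \eqref{QZ} give $\W(\xi)=Q(Z)\ge2\eta\int_\Sigma|\xi|^2$, so $\xi=0$. Thus $F$ is injective and $q\le2dk$.
\end{proof}

Taking $\eta=0$ and all harmonic fields, we get the index estimate.

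\begin{corollary}\label{closedindex}
Let $M$ and $\Sigma$ be as in Theorem \ref{closed}, with $\Sigma$ of genus $g$. If $\W(\xi)<0$ for every nonzero harmonic field $\xi$, then $\Index(\Sigma)\ge g/d$.
\end{corollary}

When there is a boundary, the admissibility of $\sxi$ costs $d$ further conditions.

\begin{theorem}[Aiex--Hong]\label{boundary}
Let $\Sigma$ be a compact two-sided free boundary CMC surface immersed in a Riemannian $3$-manifold $M$ with boundary, which is isometrically embedded in $\R^d$. Let $\eta\in\R$, and let $\mathbb V$ be a $q$-dimensional space of harmonic vector fields tangent to $\partial\Sigma$ with
\[\W(\xi)-2\int_{\partial\Sigma}H_{\partial M}|\xi|^2<2\eta\int_\Sigma|\xi|^2\qquad\text{for all }\xi\in\mathbb V\setminus\{0\}.\]
Then at least $(q-d)/(2d)$ eigenvalues of $\tilde L_\Sigma$ lie strictly below $\eta$.
\end{theorem}

\begin{proof}
With $F$ as above, send $\xi\in\mathbb V$ to $\big(F(\xi),\int_\Sigma\sxi\big)\in(\C^d)^k\times\R^d$. If $\xi$ is in the kernel, then $\int_\Sigma Z=0$ by Lemma \ref{admissible}, so $Q(Z)\ge2\eta\int_\Sigma|\xi|^2$ by \eqref{minmax}. By \eqref{QZ} and the hypothesis, $\xi=0$. Hence $q\le2dk+d$.
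\end{proof}

Again $\eta=0$ gives an index estimate.

\begin{corollary}
Let $M$ and $\Sigma$ be as in Theorem \ref{boundary}, with $\Sigma$ of genus $g$ with $r$ boundary components. If $\W(\xi)<2\int_{\partial\Sigma}H_{\partial M}|\xi|^2$ for every nonzero harmonic field $\xi$ tangent to $\partial\Sigma$, then
\[\Index(\Sigma)\ge\frac{2g+r-1-d}{2d}.\]
\end{corollary}

\section{Applications}

The integrand of \eqref{W} is at most $(|\II|^2-R_M-H_\Sigma^2)|\xi|^2$. So Corollary \ref{closedindex} applies whenever $H_\Sigma^2>\sup_M(|\II|^2-R_M)$. By Nash's theorem, this covers all sufficiently large mean curvatures in any closed $3$-manifold. This consequence and explicit examples are found in \cite[Section 4]{AH}. We add one that comes from the form of \eqref{dirichlet}.

\subsection*{Closed CMC surfaces in conformally flat manifolds}
Conformal invariance was used by Souam \cite{Souam} to bound the genus of stable CMC surfaces in such spaces. Here it lets us dispense with the isometric embedding.

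\begin{theorem}
Let $M$ be a Riemannian $3$-manifold that admits a conformal immersion into $\R^3$. Let $\Sigma$ be a closed two-sided CMC surface of genus $g$ immersed in $M$, with $H_\Sigma^2+2\Ric_M(N,N)>0$. Then
\[\Index(\Sigma)\ge\frac g3-1.\]
In particular, this holds for every closed two-sided CMC surface immersed in hyperbolic space $\mathbb H^3$.
\end{theorem}

\begin{proof}
Regard $\Sigma$ first as a surface in $\R^3$, and form $Z:\Sigma\to\C^3$ from a field $\xi$ that is harmonic for the induced metric. The proof of \eqref{dirichlet} did not use that the mean curvature is constant, so in the Euclidean metric
\[\int_\Sigma|dZ|^2=\frac12\int_\Sigma(\kappa_1-\kappa_2)^2|Z|^2,\]
where $\kappa_1,\kappa_2$ are the principal curvatures. Keep the $\C^3$-valued function $Z$ fixed and multiply the ambient metric by $e^{2f}$. The area element is multiplied by $e^{2f}$, while $|dZ|^2$ and $(\kappa_1-\kappa_2)^2$ are multiplied by $e^{-2f}$. So the identity also holds in the metric of $M$, which we use from now on.

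Since $(\kappa_1-\kappa_2)^2=2|A|^2-H_\Sigma^2$, we find
\[Q(Z)=-\frac12\int_\Sigma\big(H_\Sigma^2+2\Ric_M(N,N)\big)|Z|^2<0\qquad\text{for }\xi\ne0.\]
By \eqref{minmax} with $\eta=0$, the map $\xi\mapsto\big(F(\xi),\int_\Sigma Z\big)\in(\C^3)^{k+1}$ is injective. Hence $2g\le6(k+1)$, where $k=\Index(\Sigma)$.

Finally, $\mathbb H^3$ is conformal to a Euclidean ball and has $\Ric(N,N)=-2$. Let $\rho$ be the largest distance from a fixed point of $\mathbb H^3$ to a point of $\Sigma$. Comparison with the geodesic sphere of radius $\rho$ at a point of contact gives $|H_\Sigma|\ge2\coth\rho>2$, so the hypothesis holds.
\end{proof}

\begin{remark}
For any isometric embedding of $\mathbb H^3$, the Gauss equation gives $\sum_{j,l}|\II(e_j,e_l)|^2\ge2$, so $\W(\xi)\ge(8-H_\Sigma^2)\int_\Sigma|\xi|^2$. Corollary \ref{closedindex} therefore gives no information there when $4<H_\Sigma^2\le8$.
\end{remark}

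\end{document}
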